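\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bl}{\mathcal{L}}
\newcommand{\bp}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Degree of lattice ideals by rounding in a lattice basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of O'Carroll, Planas-Vilanova and
Villarreal that expresses the degree of an arbitrary lattice ideal
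through a torsion group and the volume of a lattice polytope. The
proof rests on one vector identity, obtained by rounding coordinates
in a basis of the lattice. It treats all fields, all ranks and all
torsion groups at once, and it uses no homogenization, Gr\"obner
bases, primary decomposition or Ehrhart polynomials. The formulae for
toric ideals and for graded lattice ideals of dimension $1$, on which
the original proof relies, become corollaries. The identity also
bounds the affine Hilbert function from both sides, with a shift that
is read off from the basis.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $K$ is an arbitrary field and $S=K[t_1,\ldots,t_s]$. Write
$S_{\leq n}$ for the span of the monomials of degree at most $n$. The
{\it affine Hilbert function\/} of a proper ideal $I\subset S$ is
$H_I^a(n)=\dim_K S_{\leq n}/(I\cap S_{\leq n})$. By Hilbert's theorem
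\cite[Remark~5.3.16]{GP}, it agrees for large $n$ with a polynomial
whose degree is the Krull dimension $k$ of $S/I$, and one defines the
{\it degree\/} by
$$
\deg(S/I)=k!\lim_{n\rightarrow\infty}H_I^a(n)/n^k.
$$

For $a\in\bn^s$, where $\bn=\{0,1,2,\ldots\}$, put
$t^a=t_1^{a_1}\cdots t_s^{a_s}$. For $b\in\bz^s$, let $b^+$ be the
coordinatewise maximum of $b$ and $0$, and let $b^-=b^+-b$. To a {\it
lattice\/} $\bl$, that is, to a subgroup of $\bz^s$, one attaches the
{\it lattice ideal\/}
$$
I(\bl)=(t^{b^+}-t^{b^-}\mid b\in\bl)\subset S.
$$
This ideal need not be graded, prime or radical. We write $T(M)$ for
the torsion subgroup of an abelian group $M$, $\langle\,\cdot\,\rangle$
for the subgroup generated by a set of vectors, $\conv$ for the convex
hull and $\vol$ for the relative volume (see Section~\ref{prelim}).

Our purpose is to give a simpler proof of the following theorem of
O'Carroll, Planas-Vilanova and Villarreal \cite[Theorem~4.6]{OPV}.

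\medskip

\noindent {\bf Theorem~\ref{main}.} {\it Let $\bl$ be a lattice of
rank $r$ in $\bz^s$.
\begin{itemize}
\item[\rm (a)] For $r=s$, one has $\deg(S/I(\bl))=|\bz^s/\bl|$.
\item[\rm (b)] For $r<s$, some $(s-r)\times s$ integer matrix $A$ of
rank $s-r$ satisfies $\bl\subset\ker_\bz(A)$. Both lattices have rank
$r$, and they coincide exactly when $\bz^s/\bl$ is torsion-free.
\item[\rm (c)] For every matrix $A$ as in {\rm (b)}, with columns
$v_1,\ldots,v_s$, one has
$$
\deg(S/I(\bl))=
\frac{|T(\bz^s/\bl)|\,(s-r)!\,\vol(\conv(0,v_1,\ldots,v_s))}
{|T(\bz^{s-r}/\langle v_1,\ldots,v_s\rangle)|}.
$$
\end{itemize}}

The proof in \cite{OPV} is a reduction to two earlier degree formulae.
Part (a) is reduced, by homogenizing the lattice, to the theorem of
L\'opez and Villarreal on graded lattice ideals of dimension $1$
\cite{LV}. For part (c), the field is changed to an algebraically
closed one of characteristic zero, the ideal is decomposed by the
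theory of Eisenbud and Sturmfels \cite{ES}, and Gr\"obner bases show
that each component has the degree of the toric component. That
component is then homogenized, so that the volume formula for graded
toric ideals applies (\cite[Theorem~4.16]{St}, \cite{EMV}).

The simplest proof of the toric formula that we know, and the closest
antecedent of this paper, is Khovanskii's count of the iterated sums
of a finite set in a torsion-free abelian group \cite{Kh} (see
\cite{Kh2} for a sequel on commutative semigroups). In the form given
by Sottile \cite[Section~2]{So} and reproduced in
\cite[Theorem~3.16]{Te}, it traps the Hilbert function between a
lattice point count and a shift of that count. The shift is found in
several steps. One lifts the generators to height one, reduces the
lattice points of their cone to the finitely many lattice points of a
zonotope, chooses an integer expression in the generators for each of
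these points, and finally adds enough copies of every generator to
offset all the negative coefficients chosen.

We keep Khovanskii's plan of two bounds with the same growth, but
replace this construction by the single identity (\ref{identity}). If
$b_1,\ldots,b_r$ is a basis of $\bl$, the shift is simply
$b_1^++\cdots+b_r^+$. Moreover, the identity corrects vectors by
elements of $\bl$ itself, rather than of its saturation. Hence torsion
needs no separate argument, there is no reduction to the toric case,
and (a) is the instance of (c) in which the polytope is a point.

Rounding coordinates in a lattice basis is a classical device; see,
e.g., Babai \cite{Ba}. The idea of passing from a real solution to an
integer one along the kernel lattice comes from work on the Frobenius
problem by Kannan \cite{Ka} and by Aliev and Henk \cite[Lemma~2.1]{AH},
who use covering radii. In the graded case of dimension $1$, monomials
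were already matched with torsion classes in \cite{LV}, by means of
Gr\"obner bases. What we add is the choice of shift that gives
nonnegativity and the degree bound in one line, and the resulting
direct proof of the whole theorem.

Section~\ref{prelim} collects three standard facts, with their proofs.
Section~\ref{degree-section} contains the identity
(Proposition~\ref{bounds}), the proof of Theorem~\ref{main}, and the
deduction of the two formulae that served as input in \cite{OPV}
(Corollaries~\ref{toric} and \ref{dim1}). Background on lattice and
toric ideals can be found in \cite{MS,St}, although none of it is
needed for the proof of the theorem.

\section{Preliminaries}\label{prelim}

Nothing in this section is new. We fix a lattice $\bl\subset\bz^s$ of
rank $r$, and put $I=I(\bl)$ and $d=s-r$. The class of $a\in\bz^s$ in
$\bz^s/\bl$ is written $[a]$, and the sum of the coordinates of
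$x\in\br^s$ is written $\sigma(x)$.

\subsection*{Hilbert functions and cosets}
The first lemma is the usual description of $S/I$ as a semigroup
algebra (cf. \cite[Theorem~7.3]{MS}).

\begin{lemma}\label{count}
For $n\in\bn$, let $B_n=\{[a]\mid a\in\bn^s,\ \sigma(a)\leq n\}$. Then
$H_I^a(n)=|B_n|$.
\end{lemma}

\begin{proof}
For each class in $B_n$, choose one monomial $t^a\in S_{\leq n}$ with
$a$ in that class. If $a,c\in\bn^s$ and $b=a-c\in\bl$, then
$t^a-t^c=\gcd(t^a,t^c)(t^{b^+}-t^{b^-})\in I$. So the chosen monomials
span $S_{\leq n}$ modulo $I\cap S_{\leq n}$. They are linearly
independent modulo $I$, because the homomorphism $t^a\mapsto[a]$ from
$S$ to the group algebra $K[\bz^s/\bl]$ kills $I$ and sends them to
distinct basis elements.
\end{proof}

\subsection*{Torsion and kernels}
We allow $d=0$, in which case a $d\times s$ matrix is the zero map to
$\br^0=\{0\}$.

\begin{lemma}\label{kernel}
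There is a $d\times s$ integer matrix $A$ of rank $d$ with
$\bl\subset\ker_\bz(A)$. For any such matrix, $\bl$ spans
$\ker_\br(A)$, and $\ker_\bz(A)/\bl=T(\bz^s/\bl)$.
\end{lemma}

\begin{proof}
Take as rows a basis of the orthogonal complement of $\bl$ in $\bq^s$,
with denominators cleared. For any $A$ as in the statement, the kernel
over $\bq$ or $\br$ has dimension $r$ and contains $\bl$, so it is
spanned by $\bl$. Hence an integer vector lies in the kernel exactly
when some positive integer multiple of it lies in $\bl$.
\end{proof}

\subsection*{Volumes and lattice points}
The {\it relative volume\/} of a lattice polytope in $\br^m$ that
contains $0$ is its Lebesgue measure in its linear span $V$, scaled so
that a fundamental cell of $V\cap\bz^m$ has measure $1$. It is the
ordinary volume if $V=\br^m$, and it is $1$ if the polytope is a point.

If $\bp\subset\br^d$ is a polytope of dimension $d$ and $\Lambda$ is a
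subgroup of finite index in $\bz^d$, then
\begin{equation}\label{riemann}
\lim_{n\rightarrow\infty}\frac{|n\bp\cap\Lambda|}{n^d}
=\frac{\vol(\bp)}{|\bz^d/\Lambda|}.
\end{equation}
Indeed, the grid $\frac1n\Lambda$ has $|n\bp\cap\Lambda|$ points in
$\bp$, and its cells have volume $|\bz^d/\Lambda|/n^d$. The product of
these two numbers is a Riemann sum for the indicator function of
$\bp$, which is Riemann integrable since the boundary of $\bp$ has
measure zero. For $d=0$ both sides of (\ref{riemann}) are $1$.

\section{The Hilbert function and the degree of lattice
ideals}\label{degree-section}

Let $A$ be any matrix as in Lemma~\ref{kernel}, with columns
$v_1,\ldots,v_s$. We set
$$
\bp=\conv(0,v_1,\ldots,v_s),\qquad
\Lambda=A\bz^s=\langle v_1,\ldots,v_s\rangle,\qquad
\tau=|T(\bz^s/\bl)|.
$$
By the definition of the convex hull,
\begin{equation}\label{hull}
n\bp=\{Ax\mid x\in\br^s,\ x\geq 0,\ \sigma(x)\leq n\}
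\qquad (n\in\bn).
\end{equation}

\begin{proposition}\label{bounds}
Let $b_1,\ldots,b_r$ be a basis of $\bl$, and let
$\delta=\sum_{j=1}^r\max\{\sigma(b_j^+),\sigma(b_j^-)\}$ be the sum of
the degrees of the corresponding binomials. Then
$$
H_I^a(n)\ \leq\ \tau\,|n\bp\cap\Lambda|\ \leq\ H_I^a(n+\delta)
\qquad\mbox{for all }n\in\bn.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{kernel}, $[a]\mapsto Aa$ is a homomorphism from
$\bz^s/\bl$ onto $\Lambda$ whose kernel has order $\tau$. So the set
$C_n=\{[a]\mid a\in\bz^s,\ Aa\in n\bp\}$ has $\tau|n\bp\cap\Lambda|$
elements. Put $w=b_1^++\cdots+b_r^+$. By Lemma~\ref{count}, it is
enough to prove
\begin{equation}\label{inclusions}
B_n\subset C_n\qquad\mbox{and}\qquad [w]+C_n\subset B_{n+\delta}.
\end{equation}

The first inclusion is immediate from (\ref{hull}). For the second,
let $[a]\in C_n$. By (\ref{hull}), $Aa=Ax$ for some real $x\geq 0$
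with $\sigma(x)\leq n$. Since the $b_j$ span $\ker_\br(A)$, we can
write $x-a=\sum_j(k_j+\theta_j)b_j$ with $k_j\in\bz$ and
$0\leq\theta_j<1$. As $b_j=b_j^+-b_j^-$, this says that
\begin{equation}\label{identity}
a+w+\sum_{j=1}^r k_jb_j\ =\
x+\sum_{j=1}^r\bigl((1-\theta_j)\,b_j^++\theta_j\,b_j^-\bigr).
\end{equation}
The left side is an integer vector in the class $[a+w]$. The right
side is nonnegative, and its coordinates add up to at most $n+\delta$.
Thus $[a+w]\in B_{n+\delta}$.
\end{proof}

The degree formula now follows by letting $n$ grow.

\begin{theorem}[{\cite[Theorem~4.6]{OPV}}]\label{main}
Let $\bl$ be a lattice of rank $r$ in $\bz^s$.
\begin{itemize}
\item[\rm (a)] For $r=s$, one has $\deg(S/I(\bl))=|\bz^s/\bl|$.
\item[\rm (b)] For $r<s$, some $(s-r)\times s$ integer matrix $A$ of
rank $s-r$ satisfies $\bl\subset\ker_\bz(A)$. Both lattices have rank
$r$, and they coincide exactly when $\bz^s/\bl$ is torsion-free.
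\item[\rm (c)] For every matrix $A$ as in {\rm (b)}, with columns
$v_1,\ldots,v_s$, one has
$$
\deg(S/I(\bl))=
\frac{|T(\bz^s/\bl)|\,(s-r)!\,\vol(\conv(0,v_1,\ldots,v_s))}
{|T(\bz^{s-r}/\langle v_1,\ldots,v_s\rangle)|}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
(b): This is contained in Lemma~\ref{kernel}.

(a) and (c): Because $A$ has rank $d$, the polytope $\bp$ has
dimension $d$ and the group $\bz^d/\Lambda$ is finite. For
$n\geq\delta$, Proposition~\ref{bounds} places $H_I^a(n)$ between
$\tau|(n-\delta)\bp\cap\Lambda|$ and $\tau|n\bp\cap\Lambda|$. Hence,
by (\ref{riemann}),
$$
\lim_{n\rightarrow\infty}\frac{H_I^a(n)}{n^d}
=\frac{\tau\vol(\bp)}{|\bz^d/\Lambda|}.
$$
This limit is finite and positive, so the Hilbert polynomial has
degree $d$ and
$$
\deg(S/I)=\frac{\tau\,d!\,\vol(\bp)}{|\bz^d/\Lambda|}.
$$
A finite group is its own torsion subgroup. So for $d>0$ this is (c),
and for $d=0$ it reads $\deg(S/I)=\tau=|\bz^s/\bl|$, which is (a).
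\end{proof}

\begin{remark}
The equality $\dim(S/I(\bl))=s-r$ was obtained in the course of the
proof. The field appears only in Lemma~\ref{count}, which shows that
the whole affine Hilbert function is the same over every field (cf.
\cite[Proposition~2.8]{OPV}).
\end{remark}

We now recover the two special cases from which the theorem was
originally derived.

\begin{corollary}[{\cite[Theorem~4.5]{OPV}}]\label{toric}
Let $v_1,\ldots,v_s\in\bz^m$ span a subspace $V\subset\br^m$ of
dimension $d$, and let $P$ be the kernel of the homomorphism
$S\rightarrow K[y_1^{\pm1},\ldots,y_m^{\pm1}]$, $t_i\mapsto y^{v_i}$.
Then
$$
|T(\bz^m/\langle v_1,\ldots,v_s\rangle)|\,\deg(S/P)
=d!\,\vol(\conv(0,v_1,\ldots,v_s)).
$$
\end{corollary}

\begin{proof}
The torsion group on the left is
$(V\cap\bz^m)/\langle v_1,\ldots,v_s\rangle$. So neither side changes
if we identify $V\cap\bz^m$ with $\bz^d$, and we may take $m=d$. Let
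$A$ have columns $v_1,\ldots,v_s$, and let $\bl=\ker_\bz(A)$. Then
$\bz^s/\bl$ embeds in $\bz^d$, so $\tau=1$ and $P$ is the kernel of
$S\rightarrow K[\bz^s/\bl]$. By the proof of Lemma~\ref{count}, this
kernel is $I(\bl)$. Now apply Theorem~\ref{main}.
\end{proof}

In the second case the inclusions (\ref{inclusions}) also give, from
any basis of the lattice, a point from which the Hilbert function is
constant.

\begin{corollary}[cf. \cite{LV}]\label{dim1}
Suppose that $\bl$ has rank $s-1$ and that $\sigma$ vanishes on $\bl$,
so that $I=I(\bl)$ is graded in the standard grading. Then
$\deg(S/I)=\tau$. Moreover, $\dim_K(S/I)_n=\tau$ for all
$n\geq\delta$, with $\delta$ as in Proposition~{\rm\ref{bounds}}.
\end{corollary}

\begin{proof}
Take $A=(1,\ldots,1)$. Then $\bp=[0,1]$ and $\Lambda=\bz$, so
Theorem~\ref{main} gives the degree. Here $\sigma(w)=\delta$. For
$n\geq\delta$, each of the $\tau$ classes $[a]$ with $\sigma(a)=n$
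satisfies $[a-w]\in C_{n-\delta}$, and so lies in $B_n$ by
(\ref{inclusions}). These classes make up $B_n\setminus B_{n-1}$,
where $B_{-1}=\emptyset$. By Lemma~\ref{count}, this difference has
$\dim_K(S/I)_n$ elements.
\end{proof}

\begin{example}
Let $\bl=\langle(2,-4)\rangle\subset\bz^2$, so that $I=(t_1^2-t_2^4)$.
With $A=(2,1)$ we have $\bp=[0,2]$, $\Lambda=\bz$, $\tau=2$ and
$\delta=4$. Since $I$ is generated by one polynomial of degree $4$,
$H_I^a(n)=\binom{n+2}{2}-\binom{n-2}{2}=4n-2$ for $n\geq 2$. For these
$n$, Proposition~\ref{bounds} reads
$$
4n-2\ \leq\ 2(2n+1)\ \leq\ 4n+14,
$$
and the degree is $4$. The ideal is the square of the prime
$(t_1-t_2^2)$ in characteristic $2$, and an intersection of two
distinct primes otherwise. The argument above is the same in both
cases.
\end{example}

\end{document}
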